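\documentclass[a4paper,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[height=22.5cm,width=15.5cm]{geometry}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmFive}{Theorem~\ref{Thm:five}}
\newtheorem*{thmSimple}{Theorem~\ref{Thm:simple}}
\newtheorem*{thmOka}{Theorem~\ref{Thm:Oka}}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\SL}{\mathrm{SL}(2,\C)}
\newcommand{\PSL}{\mathrm{PSL}(2,\C)}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
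\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Lie}{Lie}

\title[Fundamental groups of almost homogeneous and Oka manifolds]
{Schottky groups and the fundamental groups of compact almost homogeneous and
Oka manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every finitely presented group is the fundamental group of a
compact complex manifold of dimension five on which a complex Lie group acts
with an open orbit. One can also prescribe the acting group to be any simple
complex Lie group of rank at least two, with discrete Zariski dense isotropy.
The manifolds are obtained from Schottky quotients by an equivariant
holomorphic surgery which imposes arbitrary relations on the Schottky group.
Together with a recent criterion of An, Du, Guo, Wang and Xie, the same surgery
shows that every finitely presented group is the fundamental group of a compact
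Oka threefold. This strengthens a theorem of Taubes.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma\subset\SL$ be a classical Schottky group of rank $r\geq2$. It acts
by left multiplication on $\PP_3=\PP(\C^{2\times2})$. If one removes the
matrices of rank one whose image belongs to the limit set of $\Gamma$, the
action becomes free, proper and cocompact. The quotient $Q_\Gamma$ is a
non-K\"ahler threefold with free fundamental group, of the kind introduced by
Nori~\cite{No} and studied by L\'arusson~\cite{La}. Since right multiplication
commutes with $\Gamma$, the group $\SL$ acts on $Q_\Gamma$ with an open orbit.

A connected compact complex manifold on which a connected complex Lie group $G$
acts holomorphically with an open orbit is called \emph{almost homogeneous}, or
an \emph{equivariant compactification} of that orbit. Guillot~\cite{Gui} proved
that, for a non-elementary discrete group $\Gamma\subset\SL$, the manifold
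$\Gamma\backslash\SL$ has an equivariant compactification exactly when $\Gamma$
is convex cocompact, and that any two such compactifications are bimeromorphic.
In~\cite{MO} Miebach and Oeljeklaus extended Nori's construction to further
homogeneous rational manifolds and obtained equivariant compactifications of
$\Gamma\backslash G$ for Schottky groups $\Gamma$ in larger groups $G$.
Related compactifications exist for Anosov subgroups, see~\cite{GGKW,KL}.

The fundamental groups of these examples come from discrete linear groups. In
the classical theory they are more restricted still. They are abelian for
almost homogeneous K\"ahler manifolds~\cite{BO}, and almost homogeneous
surfaces form a short list~\cite{Po}. In the absence of symmetry there is no
restriction at all: by a theorem of Taubes~\cite{Ta}, every finitely presented
group is the fundamental group of a compact complex threefold. His proof and
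the later one by Panov and Petrunin~\cite{PP} both use twistor spaces.

In this paper we determine which groups are fundamental groups of almost
homogeneous manifolds. The open orbit turns out to impose no condition.

\begin{thmFive}
Every finitely presented group is the fundamental group of a compact complex
manifold of dimension $5$ which is almost homogeneous under $\SL\ltimes\C^2$.
\end{thmFive}

The acting group may also be taken simple. In fact a single homogeneous
manifold has compactifications realizing all groups with a given number of
generators, so Guillot's uniqueness theorem fails for every simple group of
higher rank.

\begin{thmSimple}
Let $G$ be a simple complex Lie group of adjoint type and of rank at least $2$,
and let $r\geq2$. There is a discrete Zariski dense subgroup $\Gamma\subset G$,
free of rank $r$, such that every finitely presented group generated by $r$
elements is the fundamental group of an equivariant compactification of
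$\Gamma\backslash G$. All these compactifications have algebraic dimension zero.
\end{thmSimple}

Our third result concerns holomorphic flexibility. A complex manifold $X$ is
\emph{Oka} if every holomorphic map to $X$ from a neighborhood of a compact
convex set $K\subset\C^n$ is a uniform limit on $K$ of holomorphic maps
$\C^n\to X$. Answering a question of Gromov, Guo, Kusakabe and
Wang~\cite{GKW} recently showed that non-compact Oka manifolds realize all
finite homotopy types. Using the solution of Campana's abelianity conjecture,
they also showed that compact K\"ahler Oka manifolds have virtually abelian
fundamental groups. We determine the fundamental groups of compact Oka
manifolds in general.

\begin{thmOka}
Every finitely presented group is the fundamental group of a compact Oka
manifold of dimension $3$.
\end{thmOka}

Here the dimension is optimal, since the fundamental groups of compact complex
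surfaces are restricted, see~\cite[Chapter~1]{ABCKT}. The threefolds are
explicit modifications of the manifolds $Q_\Gamma$ described above, so we get
in particular an elementary proof of Taubes' theorem. We show that they contain
a dense Zariski open Oka subset. The passage from this subset to the whole
threefold uses a theorem from the recent preprint~\cite{ADGWX1}, on which the
first two theorems do not depend.

All three results come from one construction. To a word $\gamma$ in a suitable
Schottky group $\Gamma$ we attach a compact submanifold $Z_\gamma$ of the
Schottky quotient, which plays the role of a closed geodesic. Near $Z_\gamma$,
a one-parameter group through $\gamma$ descends to a circle action. We use this
action to replace $Z_\gamma$ by a hypersurface whose meridian represents any
prescribed positive power of $\gamma$. The circle acts on the left while $G$
acts on the right, and therefore the action of $G$ survives as soon as
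$Z_\gamma$ is $G$-invariant.

This surgery generalizes Kodaira's logarithmic transformation. Its closest
predecessor is Tsuji's exchange of an elliptic curve for a Hopf surface in a
threefold~\cite{Ts}, see also~\cite{Ka}. Our description of it as a quotient is
modeled on Lerman's symplectic cuts~\cite{Le}.

The paper is organized as follows. Section~2 describes the surgery. In
Section~3 we construct the submanifolds $Z_\gamma$ from a configuration that we
call a bridge. Section~4 exhibits $G$-invariant bridges and proves
Theorems~\ref{Thm:five} and~\ref{Thm:simple}. Section~5 contains the proof of
Theorem~\ref{Thm:Oka}. In the appendix we show that a discrete isotropy group
of the open orbit is always undistorted, which extends the necessary condition
in Guillot's theorem to all connected complex Lie groups.

\section{Twisted blow-ups}

This section describes a modification along a submanifold which kills a given
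power of the orbit of a local circle action. We write $\ncl{R}$ for the normal
subgroup generated by a subset $R$ of a group.

We will repeatedly use the following standard fact. If $E$ is a proper analytic
subset of a connected complex manifold $X$, then
$\pi_1(X\setminus E)\to\pi_1(X)$ is surjective, and its kernel is normally
generated by one meridian of each irreducible component of $E$ of codimension
one.

\begin{prop}\label{Prop:surgery}
Let $X$ and $W$ be connected compact complex manifolds having an open subset
$W_0$ in common, and let $Z\subset W_0$ be a connected compact complex
submanifold of codimension at least $2$. Suppose that $\C^*$ acts
holomorphically on $W$, that $Z$ is invariant, and that $S^1$ acts freely on
$Z$. Let $c\in\pi_1(X)$ be represented up to conjugacy by an $S^1$-orbit in
$Z$, and let $k\geq1$. Then there are a connected compact complex manifold $X'$
and a smooth connected hypersurface $D\subset X'$ with the following
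properties.
\begin{enumerate}[(a)]
\item We have $X'\setminus D=X\setminus Z$.
\item The homomorphism $\pi_1(X)\simeq\pi_1(X\setminus Z)\to\pi_1(X')$ is
surjective with kernel $\ncl{c^k}$.
\item Let a connected complex Lie group $G$ act holomorphically on $X$ and on
$W$, preserving $Z$. Suppose that the two actions have the same fundamental
vector fields on $W_0$ and that the action on $W$ commutes with $\C^*$. Then
the action of $G$ on $X\setminus Z$ extends holomorphically to $X'$.
\end{enumerate}
\end{prop}

We call $X'$ a \emph{twisted blow-up} of $X$ along $Z$ of order $k$.

\begin{proof}
Choose an $S^1$-invariant Hermitian metric on $W$ and let $\delta$ be the
distance to $Z$. Since $W$ is compact, there is $C>0$ such that for
$0<\abs{t}\leq1$ the elements $t^{\pm1}$ act with Lipschitz constant at most
$\abs{t}^{-C}$. As they preserve $Z$, we get
\begin{equation}\label{Eqn:delta}
\abs{t}^{C}\delta(p)\leq\delta(t^{\pm1}\cdot p)\leq\abs{t}^{-C}\delta(p)
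\qquad(0<\abs{t}\leq1).
\end{equation}
Fix an integer $N>kC$ which is coprime to $k$.

Let $\mathcal{N}^\times$ be the normal bundle of $Z$ without its zero section.
Take the deformation of $W$ to the normal bundle of $Z$
(see~\cite[Chapter~5]{Ful}), pull it back by $u\mapsto u^N$, and remove the
closure of $\C^*\times Z$. The result is a complex manifold
\begin{equation*}
\mathcal{D}=\bigl(\C^*\times(W\setminus Z)\bigr)\sqcup\mathcal{N}^\times
\end{equation*}
with a submersion $u\colon\mathcal{D}\to\C$ whose zero fiber is
$\mathcal{N}^\times$. Local coordinates $(x,y)$ on $W$ with $Z=\{y=0\}$ give
local coordinates $(u,x,n)$ on $\mathcal{D}$, where $n\neq0$ and $y=u^Nn$.

Let $f$ be an automorphism of $W$ preserving $Z$ and let $t\in\C^*$. In
coordinates, the second component of $f(x,u^Nn)$ is divisible by $u^N$. Hence
$(u,p)\mapsto(tu,f(p))$ extends to an automorphism of $\mathcal{D}$, given on
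$\mathcal{N}^\times$ by $n\mapsto t^{-N}df(n)$, and this extension depends
holomorphically on parameters. In particular,
\begin{equation*}
t*(u,p):=(tu,t^{-k}\cdot p)
\end{equation*}
defines a holomorphic $\C^*$-action on $\mathcal{D}$.

We claim that this action is proper, free and cocompact. The function
$\nu(u,p):=\delta(p)/\abs{u}^N$ extends to a positive continuous function on
$\mathcal{D}$, equal to the norm on $\mathcal{N}^\times$.
From~\eqref{Eqn:delta} we obtain
\begin{equation*}
\nu(t*q)\geq\abs{t}^{-(N-kC)}\,\nu(q)
\qquad(q\in\mathcal{D},\ 0<\abs{t}\leq1),
\end{equation*}
and consequently the reverse inequality for $\abs{t}\geq1$. Thus the action is
proper, all stabilizers lie in $S^1$, and every orbit meets
$\Sigma:=\{\nu=1\}$. Points with $u\neq0$ have trivial stabilizer. If
$t\in S^1$ fixes $n\in\mathcal{N}^\times$, then $t^k$ fixes the base point of
$n$, so $t^k=1$. Now $n=t*n=t^{-N}n$ gives $t^N=1$, hence $t=1$. Finally,
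$\Sigma$ is compact. Indeed, $u$ is bounded on $\Sigma$ because
$\abs{u}^N=\delta(p)$. If $u\to0$ along a sequence in $\Sigma$, then $p$
approaches $Z$, and in one of the above charts a subsequence has $n$ bounded
away from $0$ and $\infty$.

It follows that $W':=\mathcal{D}/\C^*$ is a compact complex manifold and that
$D:=\mathcal{N}^\times/\C^*$ is a smooth connected hypersurface in it. The
invariant map $(u,p)\mapsto u^k\cdot p$ identifies $W'\setminus D$ with
$W\setminus Z$. Since $W$ and $W'$ are compact, the open neighborhoods of $Z$
in $W$ and those of $D$ in $W'$ are both the complements of the compact subsets
of $W\setminus Z$. So $(W_0\setminus Z)\cup D$ is open in $W'$, and gluing it
to $X\setminus Z$ along $W_0\setminus Z$ yields a compact Hausdorff complex
manifold $X'$ satisfying~(a).

For~(b) we compute the meridian of $D$. For fixed $(x,n)$, the disc
$u\mapsto(u,x,n)$ projects to a disc transversal to $D$. Its boundary is the
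loop $\ell_1$ in the family
\begin{equation*}
\ell_s(u)=u^k\cdot(x,su^Nn),\qquad\abs{u}=\varepsilon,\quad0\leq s\leq1.
\end{equation*}
By~\eqref{Eqn:delta} we have $\delta(\ell_s(u))=O(\varepsilon^{N-kC})$. For
small $\varepsilon$ this homotopy therefore takes place in $W_0\subset X$. The
loop $\ell_0$ runs $k$ times through an $S^1$-orbit in $Z$, which proves~(b).

In the situation of~(c), the group $G$ acts on $\mathcal{D}$ and commutes with
$\C^*$. It thus acts on $W'$, extending its action on $W\setminus Z$. Hence the
fundamental vector fields on $X\setminus Z$ extend holomorphically to $X'$.
Since $X'$ is compact, they integrate to an action of the universal covering
group of $G$. This action agrees with the given one on the dense subset
$X\setminus Z$, so it factors through $G$.
\end{proof}

\section{Imposing relations on Schottky groups}

We now look for submanifolds of Schottky quotients to which
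Proposition~\ref{Prop:surgery} applies.

\subsection{Schottky groups}

We use a slightly more general notion of Schottky group than~\cite{No,MO}, one
that is stable under small perturbations. Let $Y$ be a connected compact
complex manifold and let $r\geq1$. Let $\gamma_1,\dotsc,\gamma_r$ be
automorphisms of $Y$ and put $\gamma_{-j}:=\gamma_j^{-1}$. The group $\Gamma$
that they generate is a \emph{Schottky group} if there are non-empty open sets
$U_a\subset Y$, $a\in\{\pm1,\dotsc,\pm r\}$, with pairwise disjoint closures
such that
\begin{equation}\label{Eqn:pingpong}
\gamma_a(Y\setminus U_{-a})\subset U_a.
\end{equation}
Note that the conditions for $a$ and $-a$ are equivalent.

A word $a_1\dotsm a_n$ is reduced if $a_{i+1}\neq-a_i$ for all $i$. For such a
word put
\begin{equation*}
U(a_1\dotsm a_n):=\gamma_{a_1}\dotsm\gamma_{a_{n-1}}(U_{a_n}).
\end{equation*}
By~\eqref{Eqn:pingpong} we have $\ol{U(wa)}\subset U(w)$, and the sets attached
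to distinct words of the same length $n$ are disjoint. Let $\Lambda_n$ be their
union. Then $\Lambda:=\bigcap_n\Lambda_n$ is compact, and we put
$\U_\Gamma:=Y\setminus\Lambda$. Every $y\in\Lambda$ has an \emph{address}, the
unique infinite reduced word $c_1c_2\dotsm$ with $y\in U(c_1\dotsm c_n)$ for
all $n$. Since $\gamma_aU(w)=U(aw)$ whenever $aw$ is reduced, $\Lambda$ is
$\Gamma$-invariant, and the address is an equivariant map from $\Lambda$ to the
boundary of the free group.

The next lemma is the usual ping-pong argument.

\begin{lem}\label{Lem:pingpong}
\begin{enumerate}[(a)]
\item The group $\Gamma$ is free on $\gamma_1,\dotsc,\gamma_r$ and acts freely
and properly on $\U_\Gamma$. The quotient
$Q_\Gamma:=\Gamma\backslash\U_\Gamma$ is non-empty and compact.
\item The set $\U_\Gamma$ is invariant under every connected Lie group acting
on $Y$ and commuting with $\Gamma$.
\item If $r\geq2$, every non-empty connected $\Gamma$-invariant subset of $Y$
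meets $\U_\Gamma$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) As $Y$ is connected, $\U_\Gamma\supset Y\setminus\Lambda_1$ is not empty.
Let $y\notin\Lambda_n$, and let $g$ be given by a reduced word of length at
least $2n$ ending in $a_1\dotsm a_n$. Since $y\notin U((-a_n)\dotsm(-a_1))$, we
have $\gamma_{a_2}\dotsm\gamma_{a_n}y\notin U_{-a_1}$. Thus
$\gamma_{a_1}\dotsm\gamma_{a_n}y\in U_{a_1}$ and $gy\in\Lambda_n$. Every
compact subset of $\U_\Gamma$ lies in some $Y\setminus\Lambda_n$, so the
abstract free group acts properly on $\U_\Gamma$. Being torsion-free, it acts
freely.

If $y\in\U_\Gamma\cap\Lambda_1$, take the longest word with
$y\in U(a_1\dotsm a_n)$. Then
$(\gamma_{a_1}\dotsm\gamma_{a_{n-1}})^{-1}y\notin\Lambda_2$. Hence the compact
set $Y\setminus\Lambda_2$ meets every orbit in $\U_\Gamma$.

(b) An element near the identity maps each $\ol{U(ab)}$ into $U_a$. As it
commutes with $\Gamma$, it maps $\Lambda_{n+1}$ into $\Lambda_n$, hence
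$\Lambda$ into itself. Every group element is a product of such elements.

(c) A connected subset of $\Lambda$ lies in a single $U_a$, and $\gamma_b$
moves it into $U_b$ if $b\neq\pm a$.
\end{proof}

\subsection{Bridges}

Let $H$ be a connected complex Lie group with simple Lie algebra. Fix a Borel
subgroup $B$ and a maximal torus $T\subset B$, and let $w_0$ be the longest
element of the Weyl group. In the flag manifold $F:=H/B$ put $\xi_+:=eB$ and
$\xi_-:=w_0B$. Two flags are \emph{opposite} if they form a pair in the orbit
$H\cdot(\xi_+,\xi_-)\simeq H/T$, which is open and dense in $F\times F$.

Let $H$ act algebraically on a connected projective manifold $Y$. Let
$A\subset Y$ be a $B$-invariant algebraic subset and let $L\subset Y$ be a
connected $T$-invariant compact complex submanifold of codimension at least
$2$. For $h\in H$ we write
\begin{equation*}
A(h\xi_+):=hA\qquad\text{and}\qquad L(h\xi_+,h\xi_-):=hL.
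\end{equation*}
We say that $L$ is a \emph{bridge} for $A$ if the following conditions hold.
\begin{enumerate}
\item[(B1)] The sets $A(\xi_+)$ and $A(\xi_-)$ are disjoint. Moreover, there is
$t\in T$, with $\abs{\alpha(t)}>1$ for all positive roots $\alpha$, such that
$t^my$ approaches $A(\xi_+)$ as $m\to\infty$, locally uniformly for
$y\in Y\setminus A(\xi_-)$.
\item[(B2)] The manifold $L$ is a $\PP_1$-bundle with two sections
$L^\pm\subset A(\xi_\pm)$. On the principal $\C^*$-bundle
$L^\circ:=L\setminus(L^+\cup L^-)$, the torus $T$ acts by multiplication with a
character.
\item[(B3)] If $h\in H$ and $hL^\circ\cap L^\circ\neq\emptyset$, then $hL=L$.
\item[(B4)] There is $\zeta\in F$ with $L\cap A(\zeta)=\emptyset$.
\end{enumerate}
The sets $A(\xi_\pm)$ play the role of a Schottky pair in the sense
of~\cite{MO}. The bridge joins them and misses a general third translate of
$A$. For the rest of this section we fix a bridge and an integer $r\geq2$.

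\begin{lem}\label{Lem:adapted}
There are $\gamma_1,\dotsc,\gamma_r\in H$ generating a Zariski dense subgroup
$\Gamma$, open sets $U_a\subset Y$ which make $\Gamma$ a Schottky group, and
closed coordinate balls $N_a\subset F$ such that
\begin{enumerate}[(i)]
\item $\gamma_a(N_b)\subset N_a$ whenever $b\neq-a$;
\item $A(\xi)\subset U_a$ for all $\xi\in N_a$;
\item if $\xi\in N_a$ and $\eta\in N_b$ with $a\neq b$, then $\xi$ and $\eta$
are opposite and $L(\xi,\eta)\cap U_c=\emptyset$ for all $c\notin\{a,b\}$.
\end{enumerate}
\end{lem}

\begin{proof}
The set of $(h,h')\in H\times H$ with $hL\cap h'A=\emptyset$ is Zariski open
because $Y$ is projective, and non-empty by~(B4). Hence the triples
$(\xi,\eta,\zeta)$ with $\xi,\eta$ opposite and
$L(\xi,\eta)\cap A(\zeta)=\emptyset$ form a dense open subset of $F^3$. Choose
$2r$ flags $\xi_a$ such that $(\xi_a,\xi_b,\xi_c)$ lies in this subset whenever
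$a,b,c$ are distinct. By~(B1) the sets $A(\xi_c)$ are pairwise disjoint. Choose
open neighborhoods $U_c$ of them whose closures are pairwise disjoint and miss
$L(\xi_a,\xi_b)$ for $c\notin\{a,b\}$. Then (ii) and~(iii) hold for all
sufficiently small balls $N_a$ centered at $\xi_a$.

Take $f_j\in H$ with $f_j(\xi_+,\xi_-)=(\xi_j,\xi_{-j})$ and set
$\gamma_j:=f_jt^mf_j^{-1}$. For large $m$, condition~\eqref{Eqn:pingpong}
follows from~(B1). The maps $t^{\pm m}$ converge to $\xi_\pm$ locally uniformly
on the set of flags opposite to $\xi_\mp$. So for large $m$ the element
$\gamma_a$ maps $N_b$ into the interior of $N_a$ whenever $b\neq-a$.

These conditions persist under small perturbations of the $\gamma_j$. Perturb
$\gamma_1$ so that it generates a Zariski dense subgroup of a maximal torus
$T_1$. Only finitely many proper subalgebras of $\Lie H$ contain $\Lie T_1$,
and none of them is an ideal. We may thus perturb $\gamma_2$ so that it
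normalizes none of them. Then $\Gamma$ is Zariski dense.
\end{proof}

Fix such a group $\Gamma$. Call $\gamma\in\Gamma\setminus\{e\}$
\emph{indivisible} if it is not a proper power and its reduced word
$w=a_1\dotsm a_n$ is cyclically reduced, that is, $a:=a_1$ differs from
$b:=-a_n$. In this case
\begin{equation}\label{Eqn:rankone}
\gamma(Y\setminus U_b)\subset U_a,\qquad\gamma(N_a)\subset N_a,\qquad
\gamma^{-1}(N_b)\subset N_b.
\end{equation}
By Brouwer's theorem we can choose fixed points $\xi_\gamma\in N_a$ and
$\eta_\gamma\in N_b$ of $\gamma$. They are opposite, so their common stabilizer
is a maximal torus $T_\gamma$ containing $\gamma$. We put
$L_\gamma:=L(\xi_\gamma,\eta_\gamma)$ and denote by $L_\gamma^\pm$ and
$L_\gamma^\circ$ the corresponding translates of $L^\pm$ and $L^\circ$.

\begin{lem}\label{Lem:axis}
Let $\gamma$ and $\gamma'$ be indivisible.
\begin{enumerate}[(a)]
\item The element $\gamma$ acts on $L_\gamma^\circ$ by multiplication with a
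number $q$ such that $\abs{q}\neq1$.
\item We have $L_\gamma\cap\U_\Gamma=L_\gamma^\circ$.
\item If $g\in\Gamma$ and $gL_\gamma^\circ\cap L_{\gamma'}^\circ\neq\emptyset$,
then $g\gamma g^{-1}=(\gamma')^{\pm1}$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) By~(B2) the element $\gamma$ acts by multiplication with some $q\in\C^*$.
By~(ii) we have $L_\gamma^+\subset U_a$ and $L_\gamma^-\subset U_b$. Each fiber
of $L_\gamma$ is connected, so it contains a point $z\notin U_a\cup U_b$.
By~\eqref{Eqn:rankone} the forward orbit of $z$ lies in $U_a$ and its backward
orbit lies in $U_b$. If $\abs{q}=1$, these two orbits would have the same
closure, which is impossible. Hence $\abs{q}\neq1$, and we also see that
\begin{equation}\label{Eqn:limits}
\lim_{m\to\pm\infty}\gamma^my\in L_\gamma^\pm\qquad
\text{for all }y\in L_\gamma^\circ.
\end{equation}

(b) The points of $L_\gamma^+$ are fixed by $\gamma$, so they lie in
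$\gamma^m(U_a)$ for all $m$. They therefore belong to $\Lambda$ and have
address $w^{\infty}=www\dotsm$. In the same way the points of $L_\gamma^-$
belong to $\Lambda$ and have address $w^{-\infty}$.

Now let $y\in L_\gamma\cap\Lambda$ have address $c_1c_2\dotsm$. By~(iii) we
have $c_1\in\{a,b\}$. The two cases are symmetric, so assume $c_1=a=a_1$.
Extend the sequence $(a_i)$ periodically. Suppose that $c_i=a_i$ for $i\leq m$
and put $g:=\gamma_{a_1}\dotsm\gamma_{a_m}$. Using~(i) and the identity
$\xi_\gamma=\gamma^l\xi_\gamma$ for large $l$, we get
\begin{equation*}
g^{-1}\xi_\gamma\in N_{a_{m+1}},\qquad g^{-1}\eta_\gamma\in N_{-a_m},\qquad
g^{-1}y\in L(g^{-1}\xi_\gamma,g^{-1}\eta_\gamma)\cap U_{c_{m+1}}.
\end{equation*}
So (iii) gives $c_{m+1}\in\{a_{m+1},-a_m\}$. As the address is reduced,
$c_{m+1}=a_{m+1}$. By induction $y$ has address $w^\infty$. Then
$\gamma^{-m}y\in U_a$ for all $m\geq0$, and~\eqref{Eqn:limits} shows that
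$y\notin L_\gamma^\circ$.

(c) By~(B3) we have $gL_\gamma=L_{\gamma'}$. We have just seen that the
addresses of the points of $L_\gamma\cap\Lambda$ are exactly the two fixed
points of $\gamma$ in the boundary of the free group. Thus $g\gamma g^{-1}$ and
$\gamma'$ have the same fixed points there. Neither is a proper power, so they
generate the same maximal cyclic subgroup.
\end{proof}

In a free group, a maximal cyclic subgroup is its own normalizer. Hence
Lemma~\ref{Lem:axis} shows that
\begin{equation*}
Z_\gamma:=\langle\gamma\rangle\backslash L_\gamma^\circ
\end{equation*}
is a connected compact manifold which embeds into $Q_\Gamma$. It also shows
that $Z_\gamma$ and $Z_{\gamma'}$ are disjoint unless $\gamma$ is conjugate to
$(\gamma')^{\pm1}$.

\subsection{Twisted blow-ups of $Q_\Gamma$}

We keep the group $\Gamma$ from Lemma~\ref{Lem:adapted}. The three main
theorems will be deduced from the following statement.

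\begin{prop}\label{Prop:main}
Suppose that $Y$ is simply connected, and that a connected linear algebraic
group $G$ acts algebraically on $Y$ from the right, commutes with $H$ and has
an open orbit $O$. Let $\pi$ be a finitely presented group generated by $r$
elements.
\begin{enumerate}[(a)]
\item The manifold $Q_\Gamma$ is a $G$-equivariant compactification of
$\Gamma\backslash O$, and $\pi_1(Q_\Gamma)\simeq\Gamma$.
\item By twisted blow-ups of $Q_\Gamma$ along finitely many disjoint
submanifolds $Z_\gamma$ one obtains a connected compact complex manifold $X$
with $\pi_1(X)\simeq\pi$.
\item If $L$ is $G$-invariant, then $X$ is again a $G$-equivariant
compactification of $\Gamma\backslash O$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) By Lemma~\ref{Lem:pingpong} the non-empty open set $\U_\Gamma$ is
$G$-invariant. It thus contains the dense orbit $O$ and is connected. It
remains to see that $\U_\Gamma$ is simply connected. The map
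$\pi_1(O)\to\pi_1(\U_\Gamma)$ is surjective. Since $Y$ is simply connected,
$\pi_1(O)$ is normally generated by the meridians of the irreducible
hypersurfaces contained in $Y\setminus O$. The connected group $H$ preserves
$O$ and hence each of these hypersurfaces. By Lemma~\ref{Lem:pingpong}(c) they
all meet $\U_\Gamma$, so their meridians are trivial in $\pi_1(\U_\Gamma)$.

(b) Let $\gamma$ be indivisible. We check the hypotheses of
Proposition~\ref{Prop:surgery} for $Z_\gamma\subset Q_\Gamma$.
By~\eqref{Eqn:rankone}, the sets $U_a$ and $U_b$ make $\langle\gamma\rangle$ a
Schottky group of rank one. The complement of $\U_{\langle\gamma\rangle}$
consists of the points of $\Lambda$ with address $w^{\pm\infty}$, so
$\U_\Gamma\subset\U_{\langle\gamma\rangle}$. By Lemma~\ref{Lem:pingpong}, the
quotient $W:=Q_{\langle\gamma\rangle}$ is a connected compact complex manifold
with commuting actions of $T_\gamma$ and $G$. Its open subset
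$\langle\gamma\rangle\backslash\U_\Gamma$ covers $Q_\Gamma$ in a
$G$-equivariant way. This covering is injective on the compact set $Z_\gamma$,
hence on an open neighborhood $W_0$ of it.

Write $\gamma=\exp\theta$ with $\theta\in\Lie T_\gamma$. Since $\gamma$ acts
trivially on $W$, the formula
\begin{equation*}
e^{2\pi is}\cdot[y]:=[\exp(s\theta)y],\qquad s\in\C,
\end{equation*}
defines a holomorphic $\C^*$-action on $W$. It preserves $Z_\gamma$ and
commutes with $G$. On $L_\gamma^\circ$ the element $\exp(s\theta)$ acts by
$e^{s\kappa}$, where $e^\kappa=q$. If $s$ is real and $e^{s\kappa}=q^m$ with
$m\in\mathbb{Z}$, then $s=m$ because $\abs{q}\neq1$. So $S^1$ acts freely on
$Z_\gamma$. An $S^1$-orbit in $Z_\gamma$ lifts to a path from $y$ to $\gamma y$
in $\U_\Gamma$, and thus represents the conjugacy class of $\gamma$.

Choose a surjection $\Gamma\to\pi$. As $\pi$ is finitely presented, its kernel
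is normally generated by finitely many elements. Every non-trivial element of
$\Gamma$ is conjugate to a power of an indivisible one, and several powers of
the same element can be replaced by a single power. Hence the kernel has the
form $\ncl{g_1^{k_1},\dotsc,g_l^{k_l}}$, where $k_i\geq1$, the $g_i$ are
indivisible, and $g_i$ is not conjugate to $g_j^{\pm1}$ for $i\neq j$. The
submanifolds $Z_{g_i}$ are pairwise disjoint, so a twisted blow-up along one of
them leaves a neighborhood of the others unchanged. We perform successively a
twisted blow-up of order $k_i$ along each $Z_{g_i}$. By
Proposition~\ref{Prop:surgery}(b), the resulting manifold $X$ has fundamental
group $\pi$.

(c) If $L$ is $G$-invariant, then every $Z_{g_i}$ is $G$-invariant and hence
disjoint from the open orbit. The claim follows from
Proposition~\ref{Prop:surgery}(c).
\end{proof}

\section{Almost homogeneous manifolds with prescribed fundamental group}

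In this section we prove the following two theorems.

\begin{thm}\label{Thm:five}
Every finitely presented group is the fundamental group of a compact complex
manifold of dimension $5$ which is almost homogeneous under $\SL\ltimes\C^2$.
\end{thm}

\begin{thm}\label{Thm:simple}
Let $G$ be a simple complex Lie group of adjoint type and of rank at least $2$,
and let $r\geq2$. There is a discrete Zariski dense subgroup $\Gamma\subset G$,
free of rank $r$, such that every finitely presented group generated by $r$
elements is the fundamental group of an equivariant compactification of
$\Gamma\backslash G$. All these compactifications have algebraic dimension zero.
\end{thm}

In view of Proposition~\ref{Prop:main}, the task in both cases is to find a
$G$-invariant bridge.

\subsection{The case of dimension five}

Let $H=\SL$, with $B$ upper triangular and $T$ diagonal. Then $F=\PP_1$ is the
set of lines in $\C^2$, with $\xi_+=\C e_1$ and $\xi_-=\C e_2$.

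Let $Y$ be the set of classes $[M;c,z]$, where
$M\in\C^{2\times2}\setminus\{0\}$ and
$(c,z)\in(\C^2\times\C)\setminus\{0\}$, modulo
\begin{equation*}
(M;c,z)\sim(\lambda M;\mu\lambda^3c,\mu z),\qquad\lambda,\mu\in\C^*.
\end{equation*}
This is the projectivization of a vector bundle of rank $3$ over $\PP_3$, hence
a simply connected projective manifold of dimension $5$. Let
$G=\SL\ltimes\C^2$ with multiplication $(g,v)(g',v')=(gg',v+gv')$. The formulas
\begin{equation*}
h\cdot[M;c,z]:=[hM;hc,z],\qquad
[M;c,z]\cdot(g,v):=[Mg;\,c+z\det(M)Mv,\,z]
\end{equation*}
define commuting actions of $H$ and $G$. The $G$-orbit of $[I_2;0,1]$ is the
open set $\{z\det M\neq0\}$. We put
\begin{equation*}
A(\xi):=\{c\in\xi,\ \im(zM)\subset\xi\}\qquad\text{and}\qquad
L:=\{\im M=\xi_+,\ c\in\xi_-\}.
\end{equation*}
The submanifold $L$ has codimension $3$. It is $G$-invariant because $\det M=0$
on $L$.

\begin{proof}[Proof of Theorem~\ref{Thm:five}]
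We verify that $L$ is a bridge for $A=A(\xi_+)$. Let $M_1,M_2$ be the rows of
$M$ and put $\rho_i:=\abs{c_i}^2+\abs{z}^2\norm{M_i}^6$. These two quantities
never vanish simultaneously, and their ratio is a continuous function
$\rho_1/\rho_2\colon Y\to[0,\infty]$. It equals $\infty$ exactly on $A(\xi_+)$
and $0$ exactly on $A(\xi_-)$. The element $t=\diag(2,1/2)$ multiplies it by at
least $16$. This gives~(B1).

The map $L\to\PP_1$, $[M;c,z]\mapsto[M_1]$, is a $\PP_1$-bundle with fiber
coordinates $[c_2:z]$. Its sections $L^+=\{c_2=0\}$ and $L^-=\{z=0\}$ lie in
$A(\xi_+)$ and $A(\xi_-)$, respectively. On $L$ we have
\begin{equation*}
\diag(s,s^{-1})\cdot[M;c,z]=[sM;s^{-1}c,z]=[M;s^{-4}c,z],
\end{equation*}
which gives~(B2). A point of $hL^\circ$ determines the lines $h\xi_+=\im M$ and
$h\xi_-=\C c$. So $hL^\circ$ meets $L^\circ$ only if $h\in T$, and (B3)
follows. Finally, let $\zeta\neq\xi_\pm$. A point of $L\cap A(\zeta)$ would
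satisfy $c=0$ and $zM=0$, which is impossible. Thus (B4) holds, and
Proposition~\ref{Prop:main} applies.
\end{proof}

\begin{rem}
Taking products with projective spaces gives almost homogeneous examples in
every dimension at least $5$. We do not know whether $5$ is the least possible
dimension.
\end{rem}

\subsection{The case of simple groups}

Let $G$ be as in Theorem~\ref{Thm:simple} and put $H:=G$. Let $x\in\Lie T$ be
the element on which all simple roots take the value $1$. Then $w_0x=-x$.
Choose a regular dominant weight $\lambda$ such that
\begin{equation}\label{Eqn:generic}
(w\lambda)(x)\neq0\qquad\text{for all $w$ in the Weyl group}.
\end{equation}
This is possible because only finitely many hyperplanes have to be avoided. Let
$V$ be the irreducible module of highest weight $\lambda$. The closed $G$-orbit
in $\PP(V)$ is $F=G/B$. We denote by $\mathcal{C}\subset V$ the affine cone
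over $F$ and by $F'$ the closed orbit in $\PP(V^*)$.

Let $Y$ be the closure of $G$ in $\PP(\operatorname{End}V)$, with $H$ and $G$
acting by left and right multiplication. This is the wonderful compactification
of De~Concini and Procesi. It is smooth and contains the Segre image of
$F\times F'$ as its closed $(G\times G)$-orbit, see~\cite[Section~6.1]{BK}.
Being rational, $Y$ is simply connected.

Write $V=V_+\oplus V_0\oplus V_-$ according to the sign of the eigenvalues of
$x$. The subspace $V_+$ is $B$-stable and $w_0V_+=V_-$. We put
\begin{equation*}
A:=\{[y]\in Y;\ \im y\subset V_+\},\qquad\text{so that}\qquad
A(\xi_-)=\{[y]\in Y;\ \im y\subset V_-\}.
\end{equation*}
This is a balanced thickening of the kind used in~\cite{KLP,KL}.

Since $\lambda(x)>0>(w_0\lambda)(x)$, condition~\eqref{Eqn:generic} yields an
element $w$ and a simple reflection $s$ with $(w\lambda)(x)>0>(ws\lambda)(x)$.
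Let $P_s\supset B$ be the parabolic subgroup with $P_s/B\simeq\PP_1$ attached
to $s$. Let $C\simeq\PP_1$ be the fiber of $F\to G/P_s$ through $wB$ and $wsB$.
We put
\begin{equation*}
L:=C\times F'\subset Y.
\end{equation*}
This submanifold is invariant under $T$ on the left and under $G$ on the right.
Its codimension is at least that of $F\times F'$, which is the rank of $G$.

\begin{proof}[Proof of Theorem~\ref{Thm:simple}]
We verify that $L$ is a bridge for $A$, with $t:=\exp x$. We first claim that
\begin{equation}\label{Eqn:cone}
\mathcal{C}\cap(V_0\oplus V_-)\subset V_-.
\end{equation}
Otherwise, applying $t^m$ and passing to the limit, we find that
$F\cap\PP(V_0)$ is not empty. This $T$-stable projective variety contains a
$T$-fixed point of $F$. The weight of such a point lies in the Weyl group orbit
of $\lambda$, contrary to~\eqref{Eqn:generic}.

Let $p_+\colon V\to V_+$ be the projection along $V_0\oplus V_-$. For
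$[y]\in Y$ we have $y(\mathcal{C})\subset\mathcal{C}$, since this is a closed
condition which holds on $G$. As $\mathcal{C}$ spans $V$, it follows
from~\eqref{Eqn:cone} that $p_+y=0$ only if $[y]\in A(\xi_-)$. On a compact
subset of $Y\setminus A(\xi_-)$ the ratio $\norm{p_+y}/\norm{y}$ is therefore
bounded below. Hence $\norm{(1-p_+)t^my}/\norm{p_+t^my}$ tends to $0$ uniformly
there, and (B1) follows.

The sections $L^+=\{wB\}\times F'$ and $L^-=\{wsB\}\times F'$ lie in $A(\xi_+)$
and $A(\xi_-)$ by the choice of $w$ and $s$. The torus acts on $C$ through a
root, so (B2) holds. Two translates of $C$ are fibers of $F\to G/P_s$, hence
equal or disjoint. This gives~(B3).

For (B4) consider the $B$-stable algebraic set $S:=F\cap\PP(V_+)$, which is
disjoint from $w_0S$. We claim that it has codimension at least $2$ in $F$. If
not, it contains a Schubert divisor. This divisor is the preimage of an ample
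divisor $E\subset G/P$ for some maximal parabolic subgroup $P$. Since $G$ is
simple of rank at least $2$, we have $\dim G/P\geq2$. Thus $E$ meets $w_0E$, a
contradiction. By Kleiman's transversality theorem~\cite{Kl}, a general
translate $hS$ is now disjoint from the curve $C$. Hence
$L\cap hA=(C\cap hS)\times F'$ is empty.

Let $\Gamma$ be given by Lemma~\ref{Lem:adapted}. It acts properly on $O=G$, so
it is discrete, and Proposition~\ref{Prop:main} provides the required
compactifications. By the theorem of Huckleberry and Margulis~\cite{HM}, no
analytic hypersurface in a semisimple complex Lie group is invariant under a
Zariski dense subgroup. So every meromorphic function on $\Gamma\backslash G$
is constant.
\end{proof}

\begin{rem}
The hypothesis on the rank is necessary. If $\Gamma\subset\PSL$ is discrete and
non-elementary, all equivariant compactifications of $\Gamma\backslash\PSL$ are
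bimeromorphic by~\cite{Gui}, so they have the same fundamental group.
\end{rem}

\section{Compact Oka threefolds}

\subsection{Some results from Oka theory}

We state the facts about Oka manifolds that we need. A subset of a complex
manifold is called Zariski open if its complement is a closed analytic subset.

\begin{thm}\label{Thm:facts}
\begin{enumerate}[(a)]
\item Let $E\to X$ be an unramified covering, or a holomorphic fiber bundle
with fiber $\C^*$. Then $E$ is Oka if and only if $X$ is
\textup{(\cite[Section~5.6]{For})}.
\item Let $S\subset\C^2$ be a closed discrete set whose closure in $\PP_2$ does
not contain the line at infinity. Then $\C^2\setminus S$ is Oka
\textup{(\cite[Proposition~5.6.17]{For})}.
\item A complex manifold which is covered by Zariski open Oka subsets is Oka
\textup{(Kusakabe \cite{Ku})}.
\end{enumerate}
\end{thm}

The following stronger form of~(c) is~\cite[Theorem~1.9]{ADGWX1}, in the
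formulation recalled in~\cite{ADGWX2}.

\begin{thm}[An, Du, Guo, Wang, Xie]\label{Thm:ADGWX}
A complex manifold which contains a dense Zariski open Oka subset is Oka.
\end{thm}

Homogeneous manifolds of complex Lie groups are Oka. So this theorem shows that
all the manifolds of Section~4 are Oka. In order to reach dimension three we
use a bridge which is not $G$-invariant.

\subsection{Twisted blow-ups along elliptic curves}

Let $H=G=\SL$ act on $Y=\PP(\C^{2\times2})$ by left and right multiplication,
with $B$ and $T$ as in Subsection~4.1. The open $G$-orbit is $O=\PSL$. Put
$A(\xi):=\{[M];\ \im M=\xi\}$, and let $L$ be the line of diagonal matrices.

Condition~(B1) holds with $t=\diag(2,1/2)$, which multiplies
$\norm{M_1}/\norm{M_2}$ by $4$. The line $L$ is a $\PP_1$-bundle over a point,
with $L^+=[\diag(1,0)]$ and $L^-=[\diag(0,1)]$, and $L^\circ$ is the image of
$T$ in $O$. This gives (B2) and~(B3). As $L^\pm$ are the only singular matrices
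on $L$, condition~(B4) holds for every $\zeta\neq\xi_\pm$. Thus $L$ is a
bridge. The submanifolds $Z_\gamma$ are elliptic curves in
$\Gamma\backslash O$.

\begin{thm}\label{Thm:Oka}
Every finitely presented group is the fundamental group of a compact Oka
manifold of dimension $3$.
\end{thm}

\begin{proof}
Proposition~\ref{Prop:main} yields a compact threefold $X$ with the given
fundamental group, obtained from $Q_\Gamma$ by twisted blow-ups along elliptic
curves $Z_{g_1},\dotsc,Z_{g_l}$. Consider
\begin{equation*}
X^\circ:=(\Gamma\backslash O)\setminus(Z_{g_1}\cup\dotsb\cup Z_{g_l})\subset X.
\end{equation*}
Its complement consists of the new hypersurfaces and of the hypersurface
$Q_\Gamma\setminus(\Gamma\backslash O)$, which does not meet the curves
$Z_{g_i}$. So $X^\circ$ is dense and Zariski open. By Theorem~\ref{Thm:ADGWX}
it suffices to prove that $X^\circ$ is Oka.

Let $\Omega$ be the complement of the diagonal in $\PP_1\times\PP_1$. The map
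$p\colon O\to\Omega$, $h\mapsto(h\xi_+,h\xi_-)$, is a principal $\C^*$-bundle
whose fibers are the translates $hL^\circ$. The preimage of $\bigcup_iZ_{g_i}$
in $O$ is therefore $p^{-1}(S)$, where
\begin{equation*}
S:=\bigcup_{i=1}^l\Gamma\cdot(\xi_{g_i},\eta_{g_i})\subset\Omega.
\end{equation*}
Since $p^{-1}(S)$ is a closed analytic curve in $O$, the set $S$ is closed and
discrete in $\Omega$. The manifold $p^{-1}(\Omega\setminus S)$ is both a
covering of $X^\circ$ and a $\C^*$-bundle over $\Omega\setminus S$. By
Theorem~\ref{Thm:facts}(a) we are reduced to showing that $\Omega\setminus S$
is Oka.

The first coordinates of all points of $S$ lie in the compact set
$K:=\bigcup_aN_a$. Indeed, for $g\in\Gamma$ we have
$g\xi_{g_i}=gg_i^m\xi_{g_i}$. For large $m$ the reduced word of $gg_i^m$ ends
with the last letter of $g_i$, and Lemma~\ref{Lem:adapted}(i) gives
$g\xi_{g_i}\in K$. The discs $N_a$ are pairwise disjoint by
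Lemma~\ref{Lem:adapted}(iii), so the open set $\PP_1\setminus K$ is not empty.

Given $\zeta\in\PP_1\setminus K$, choose a coordinate on $\PP_1$ in which
$\zeta=\infty$. The map
\begin{equation*}
\Omega_\zeta:=\{(\xi,\eta)\in\Omega;\ \xi\neq\zeta\}\to\C^2,\qquad
(\xi,\eta)\mapsto\Bigl(\xi,\frac{1}{\eta-\xi}\Bigr),
\end{equation*}
is biholomorphic. It sends $S$ to a closed discrete set on which the first
coordinate is bounded. The closure of this set in $\PP_2$ meets the line at
infinity in at most one point. Hence $\Omega_\zeta\setminus S$ is Oka by
Theorem~\ref{Thm:facts}(b). Two different choices of $\zeta$ give a Zariski
open cover of $\Omega\setminus S$, and Theorem~\ref{Thm:facts}(c) finishes the
proof.
\end{proof}

\begin{rem}
The proof that $X^\circ$ is Oka does not use Theorem~\ref{Thm:ADGWX}, and it
already shows that $X$ admits a dominant holomorphic map from $\C^3$. Once $X$
is known to be Oka, a theorem of Forstneri\v{c}~\cite{For2} gives a surjective
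holomorphic map $\C^3\to X$.
\end{rem}

\appendix

\section{The isotropy group of the open orbit}

Although the fundamental group of an equivariant compactification of
$\Gamma\backslash G$ can be arbitrary, the existence of one restricts $\Gamma$.
A finitely generated discrete subgroup of $G$ is \emph{undistorted} if its word
length is bounded by an affine function of the distance to $e$ for a
left-invariant Riemannian metric on $G$. The last step of the proof below is
the argument used by Kapovich and Leeb~\cite{KL} for their compactifications of
locally symmetric spaces.

\begin{thm}
Let $\Gamma$ be a discrete subgroup of a connected complex Lie group $G$. If
$\Gamma\backslash G$ has an equivariant compactification $X$, then $\Gamma$ is
finitely generated and undistorted.
\end{thm}

\begin{proof}
The complement $E$ of the open orbit is the analytic set where the fundamental
vector fields fail to span the tangent space. By canonical resolution of
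singularities~\cite{BM}, which is compatible with automorphisms, we may assume
that $E$ is a divisor with simple normal crossings. Let $\widehat{X}$ be the
real oriented blow-up of $X$ along $E$. Near a point where
$E=\{z_1\dotsm z_m=0\}$, it is obtained by introducing polar coordinates
$z_j=r_je^{i\vartheta_j}$ for $j\leq m$. It is a compact manifold with corners
whose interior is $\Gamma\backslash G$.

A fundamental vector field is tangent to $E$, so its flow satisfies
$\dot z_j=z_jf_j$ with $f_j$ holomorphic for $j\leq m$. Equivalently,
$\dot r_j=r_j\operatorname{Re}f_j$ and $\dot\vartheta_j=\operatorname{Im}f_j$.
Thus it extends smoothly to $\widehat{X}$.

The inclusion of the interior into $\widehat{X}$ is a homotopy equivalence.
Hence $G\to\Gamma\backslash G$ extends to a Galois covering
$\widehat{G}\to\widehat{X}$ with group $\Gamma$. Lift a Riemannian metric from
$\widehat{X}$ to $\widehat{G}$. By the \v{S}varc--Milnor lemma, $\Gamma$ is
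finitely generated and the inclusion $\Gamma\subset\widehat{G}$ is a
quasi-isometry. The left-invariant vector fields on $G$ are lifts of smooth
vector fields on the compact manifold $\widehat{X}$, so they have bounded
length. Therefore the inclusion $G\to\widehat{G}$ is Lipschitz, which gives the
required bound on the word length.
\end{proof}

For $G=\SL$ the finitely generated undistorted discrete subgroups are exactly
the convex cocompact ones. In this case the theorem is the necessity statement
in Guillot's criterion~\cite{Gui}.

\end{document}
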